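\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\gt}{\tilde{\mathfrak{g}}}
\newcommand{\T}[1]{\langle\mathcal{T}^{(#1)}p\rangle}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\coker}{coker}

\title{Symplectic capacities of convex toric domains via rational functions}
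\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of McDuff and Siegel's formula for the capacities $\gt_k$ of an arbitrary four-dimensional convex toric domain. The lower bound comes from counting the zeros and poles of one meromorphic form on $\CP^1$. The upper bound comes from deforming one explicit immersed sphere. The proof computes no Reeb orbits, and it uses no index theory for punctured curves, no embedded contact homology, and no gluing.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

In \cite{MS}, McDuff and Siegel introduced symplectic capacities $\gt_1,\gt_2,\dots$, which are elementary versions of those in \cite{Sie}. The number $\gt_k$ measures how much energy a rational pseudoholomorphic curve needs in order to have contact order $k$ with a local divisor. Their main theorem computes it for four-dimensional convex toric domains, as a minimum over lists of lattice vectors $(i,j)$.

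In their proof these vectors label Reeb orbits on a rounded and perturbed boundary. The lower bound uses the Conley--Zehnder indices of these orbits, transversality for punctured curves, the relative adjunction formula, and writhe bounds. For the upper bound they classify the minimizers, prove that the corresponding curve counts are invariant, and construct curves using cobordism maps in embedded contact homology and obstruction bundle gluing.

Here we read $(i,j)$ instead as the pole orders of a pair of rational functions $(f,g)$ at a point of $\CP^1$. Two questions then have to be answered.
\begin{enumerate}
\item How high a contact order with a very general germ can $(f,g)$ have, given its poles?
\item Why do these algebraic curves compute the capacity?
\end{enumerate}
The answer to (1) follows from the fact that a meromorphic one-form on $\CP^1$ has degree $-2$. For (2), almost complex structures which are integrable on larger and larger sets produce algebraic curves in the limit. Conversely, an immersed algebraic sphere survives along a generic path of almost complex structures.

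\subsection{Statement of the main result}

Let $\Omega\subset\R^2_{\geq0}$ be a set with nonempty interior whose symmetrization $\widehat\Omega$ in the two axes is compact and convex. The associated \textbf{convex toric domain} is
\[
X_\Omega:=\{(z_1,z_2)\in\C^2 \mid (\pi|z_1|^2,\pi|z_2|^2)\in\Omega\}.
\]
Put $\|v\|^*_\Omega:=\max_{w\in\Omega}\langle v,w\rangle$. The definition of $\gt_k$ is recalled in \S\ref{ss:def}.

\begin{thm}[{\cite[Thm.~1.2.8]{MS}}]\label{thm:main}
For every four-dimensional convex toric domain $X_\Omega$ and every $k\geq1$,
\begin{equation}\label{eq:main}
\gt_k(X_\Omega)=\min\sum_{s=1}^q\|(i_s,j_s)\|^*_\Omega .
\end{equation}
The minimum is taken over all lists $(i_1,j_1),\dots,(i_q,j_q)$ of nonzero vectors in $\Z^2_{\geq0}$ with the following properties:
\begin{itemize}
\item $\sum_{s=1}^q(i_s+j_s)+q-1=k$;
\item if $q\geq2$, then some $i_s$ is nonzero and some $j_s$ is nonzero.
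\end{itemize}
\end{thm}

\begin{rmk}[Earlier work]
(i) The strategy for our upper bound is due to Chaidez and Wormleighton \cite{CW}, who used it for the capacities of \cite{Sie}. They build immersed symplectic spheres in closed toric surfaces out of cocharacter curves. They then apply the theorem of \cite[\S2.3]{MS21} that such a sphere forces a local tangency invariant to be positive. The corresponding closed curve bound for $\gt_k$ is in \cite[\S3.5]{MS}. We shorten this route in two ways. The sphere is given by a formula, and a direct continuity argument replaces the invariants and their orientations.

(ii) The lower bound of \cite{CW} comes from Reeb dynamics. It lacks the second condition in Theorem~\ref{thm:main}, and it is shown there to be sharp when $\Omega$ has equal lengths along the two axes. Michala \cite{Mic} proves a refinement of Theorem~\ref{thm:main} which tracks the number of ends. He keeps the lower bound argument and the invariance analysis of \cite{MS}, and obtains curves by neck stretching in an ellipsoid.

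(iii) To our knowledge, the lower bound argument in \S\ref{sec:lower} is new. Its algebraic step adapts the classical device of differentiating a curve that moves with a very general point, as in Ein--Lazarsfeld \cite{EL} and Xu \cite{Xu}.
\end{rmk}

\begin{rmk}[Prerequisites and scope]
From \cite{MS} we take only the definition of $\gt_k$. We use textbook facts about toric surfaces, analytic sets and closed pseudoholomorphic spheres, together with the three compactness theorems stated in \S\ref{ss:limits} and Bishop's extension theorem. None of these concerns tangency constraints or capacities. Two of them, the compactness theorem (C3) and Bishop's theorem, are not needed in \cite{MS}. The behavior of $\gt_k$ under stabilization is a separate result of \cite{MS}, which we do not discuss.
\end{rmk}

\subsection{An example}

\begin{example}
For the polydisk with $\Omega=[0,a]\times[0,1]$ and $a\geq1$, formula \eqref{eq:main} gives $\min(k,\,a+\lceil\frac{k-1}{2}\rceil)$; see \cite[\S1.3]{MS}. Both terms come from familiar curves. Take the local divisor to be the graph of a general power series $h$. The $k$-fold cover of a vertical line has contact order $k$ with it, and corresponds to the list $(0,k)$. The graph of the $[n/n]$ Pad\'e approximant of $h$ has contact order $2n+1$. Its two coordinates have one pole of type $(1,0)$ and $n$ poles of type $(0,1)$, for a total of $a+n$.
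\end{example}

The paper is organized as follows. After the preliminaries in \S\ref{sec:prelim}, we reduce the theorem in \S\ref{sec:words} to two bounds involving a smooth toric compactification of $\C^2$. These are proved, independently of each other, in \S\ref{sec:lower} and \S\ref{sec:upper}.

\section{Preliminaries on pseudoholomorphic curves}\label{sec:prelim}

We recall the definition of the capacity in \S\ref{ss:def}. In \S\ref{ss:limits} we show that the objects appearing in this definition persist under limits. Unless it is called nodal, a curve is nonconstant and has a smooth connected domain.

\subsection{Local tangency constraints and the capacity}\label{ss:def}

Let $J$ be an almost complex structure on a four-manifold which is integrable near a point $p$, and let $D$ be a germ of smooth complex curve through $p$. Choose holomorphic coordinates $(x,y)$ centered at $p$ with $D=\{y=0\}$. For $m\geq1$, a $J$-holomorphic curve $u$ \textbf{satisfies $\T{m}$} at a point of its domain if that point maps to $p$ and $y\circ u$ vanishes there to order at least $m$. We regard $\T{0}$ as the empty condition.

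\begin{definition}
A \textbf{$k$-configuration} is a list of curves $u_1,\dots,u_a$, with repetitions allowed, such that $u_i$ satisfies $\T{m_i}$ at some point, where the $m_i$ are positive integers with sum $k$. Its area (or energy) is the sum of those of its members.
\end{definition}

By lowering the $m_i$ and discarding curves, a $k'$-configuration with $k'\geq k$ yields a $k$-configuration.

Now let $(X,\lambda)$ be a connected four-dimensional Liouville domain which is \textbf{nondegenerate}, meaning that the Reeb orbits of $\alpha:=\lambda|_{\partial X}$ are nondegenerate. Let $\widehat X=X\cup([0,\infty)\times\partial X)$ be its completion, and let $D$ be a germ of symplectic surface through $p\in\Int X$. Let $\J(X;D)$ be the set of compatible almost complex structures on $\widehat X$ such that:
\begin{itemize}
\item near $p$, they are integrable and preserve $D$;
\item on the end, they are translation invariant, preserve $\ker\alpha$, and send $\partial_r$ to the Reeb field.
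\end{itemize}
The \textbf{energy} of a curve in $\widehat X$ is the integral of the form equal to $d\lambda$ on $X$ and to $d\alpha$ on the end. The integrand is nonnegative. For an asymptotically cylindrical curve, the energy is the total action of its asymptotic orbits.

\begin{definition}[{\cite[\S3.1]{MS}}]\label{def:gt}
Put
\[
\gt_k(X):=\sup_{J\in\J(X;D)}\ \inf_{C}\ \operatorname{energy}(C),
\]
where $C$ runs over the $k$-configurations of asymptotically cylindrical $J$-holomorphic punctured spheres in $\widehat X$. For a general symplectic four-manifold, $\gt_k$ is the supremum of $\gt_k(X)$ over the nondegenerate Liouville domains $X$ which symplectically embed into it.
\end{definition}

This is the form of the definition given in \cite[Rmk.~3.1.2]{MS}. To pass to the form using buildings, join the members of a configuration by a constant sphere carrying the marked point. To pass back, keep only the components which carry the constraint. The choice of $(p,D)$ is immaterial, because by Moser's argument any two choices differ by a symplectomorphism supported in $\Int X$.

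\subsection{Limits of configurations}\label{ss:limits}

In each of the following statements, the $u_n$ are genus zero curves of uniformly bounded area, with one marked point which maps to a fixed point $p$.

\begin{itemize}
\item[(C1)] (Gromov compactness \cite[Ch.~5]{McSa}.) Let $J_n\to J$ be a smoothly convergent sequence of tame almost complex structures on a closed symplectic manifold, with tame limit. If the $u_n$ are $J_n$-holomorphic spheres in a class $A$, then a subsequence converges to a nodal $J$-holomorphic sphere $u_\infty$ in class $A$.

\item[(C2)] (Neck stretching \cite{BEHWZ,CM05}.) Let $X$ be a nondegenerate Liouville domain in a closed symplectic four-manifold $M$, and let $J\in\J(X;D)$. Let $J_n$ be the compatible structures on $M$ obtained by extending $J$ from a neighborhood of $X$ and inserting the neck $[0,n]\times\partial X$. If the $u_n$ are $J_n$-holomorphic spheres, then a subsequence converges to a building. Its bottom level $u_\infty$ is a nodal asymptotically cylindrical $J$-holomorphic curve in $\widehat X$.

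\item[(C3)] (Exhaustive compactness \cite[Thm.~1]{FH}, based on \cite{Fi}.) Give $\C^2$ any K\"ahler metric, and let $B_n$ be the open Euclidean ball of radius $n$ about $p$. If the $u_n$ are proper holomorphic maps to $B_n$, then a subsequence converges to a proper nodal holomorphic curve $u_\infty$ in $\C^2$, possibly of infinite topological type.
\end{itemize}

In all three cases, convergence includes the following. Replace each node in the domain of $u_\infty$ by a circle. Every compact part of the resulting surface then embeds in the domain of $u_n$ for large $n$, respecting the marked point. Under these embeddings $u_n\to u_\infty$ uniformly, and smoothly away from the circles.

It follows that the components of $u_\infty$ have genus zero and that its dual graph has no cycles. By Fatou's lemma, the area of $u_\infty$ (its energy, in case (C2)) is at most $\liminf\area(u_n)$. In case (C2) we apply Fatou's lemma to the form equal to $d\alpha$ on the neck and to $\omega$ elsewhere. This form is nonnegative on $u_n$ and has the same integral over $u_n$ as $\omega$.

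The next lemma is due to Cieliebak and Mohnke \cite[Lem.~7.2]{CM07}. We include the proof in our setting.

\begin{lemma}\label{lem:limit}
In any of the situations {\rm(C1)--(C3)}, suppose that on a fixed neighborhood of $p$ all the almost complex structures equal one integrable structure preserving $D$.
\begin{enumerate}
\item[(i)] If each $u_n$ satisfies $\T{m}$ at its marked point, then some pairwise distinct components of $u_\infty$ form an $m$-configuration.
\item[(ii)] A sequence of $k$-configurations of area at most $E$ yields in the limit a $k$-configuration of area (or energy) at most $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the marked point of $u_\infty$ lies on a nonconstant component, let $G$ be that point. Otherwise let $G$ be the maximal connected union of constant components containing it. Since $u_\infty$ is proper, $G$ is compact. It meets the nonconstant components in points $\nu_1,\dots,\nu_a$. These lie on distinct components, because the dual graph has no cycles. Let $m_i$ be the vanishing order of $y\circ u_\infty$ at $\nu_i$ on the nonconstant component. If some $m_i$ is infinite, we are done.

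Otherwise, enlarge $G$ by small disks around the $\nu_i$. For large $n$, the corresponding compact region in the domain of $u_n$ contains the marked point and maps into the coordinate chart. (In particular $a\geq1$, as the chart contains no closed curve.) The holomorphic function $y\circ u_n$ has winding numbers $m_1,\dots,m_a$ along the boundary circles of this region. The argument principle gives $\sum m_i\geq m$, which proves (i).

For (ii), pass to a subsequence along which the partition of $k$ is constant, and apply (i) to each member in turn.
\end{proof}

\section{Words and toric surfaces}\label{sec:words}

In \S\ref{ss:words} we prove the only combinatorial fact that we need. In \S\ref{ss:toric} we interpret the sums in \eqref{eq:main} as areas of rational curves, and in \S\ref{ss:reduce} we reduce the theorem to two bounds.

\subsection{Permissible words}\label{ss:words}

A \textbf{word} is a nonempty list $w=((i_1,j_1),\dots,(i_q,j_q))$ of nonzero vectors in $\Z^2_{\geq0}$. Put
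\[
\kappa(w):=\sum_{s=1}^q(i_s+j_s+1)-1,\qquad \A_\Omega(w):=\sum_{s=1}^q\|(i_s,j_s)\|^*_\Omega .
\]
Call $w$ \textbf{mixed} if some $i_s$ is nonzero and some $j_s$ is nonzero. Call it \textbf{permissible} if it is mixed or $q=1$. The right side of \eqref{eq:main} is then
\[
L_k(\Omega):=\min\{\A_\Omega(w)\mid w\text{ permissible},\ \kappa(w)=k\}.
\]
Only finitely many words compete, so $L_k$ is continuous for the Hausdorff distance.

\begin{lemma}\label{lem:words}
We have $L_k\leq L_{k+1}$ and $L_{k+l}\leq L_k+L_l$ for all $k,l\geq1$.
\end{lemma}

\begin{proof}
Take a minimizer for $L_{k+1}$. If $q=1$, lower a positive coordinate by one. If $q\geq2$, replace two entries by their sum. Either move preserves permissibility, lowers $\kappa$ by one, and does not increase $\A_\Omega$. This gives the first inequality.

The concatenation of minimizers for $L_k$ and $L_l$ has $\kappa=k+l+1$. If it is mixed, apply the first inequality. If not, the two minimizers are $(k,0),(l,0)$ or $(0,k),(0,l)$, and we use their sum.
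\end{proof}

\subsection{Toric compactifications}\label{ss:toric}

Fix $k$ from now on. Consider a convex polygon $P\subset\R^2_{\geq0}$ with a vertex at the origin and an edge along each axis. We call $P$ \textbf{adapted} if, for some $N\geq k$, the outward normals to its other edges are exactly the primitive vectors $(i,j)\in\Z^2_{\geq0}$ with $i+j\leq N$. The fractions $j/(i+j)$ then form a Farey sequence. Hence consecutive normals form a basis of $\Z^2$, and $P$ is a Delzant polygon.

Let $P$ be an adapted lattice polygon. Let $M_P$ be the closure of the image of the embedding
\[
\C^2\to\CP^{|P\cap\Z^2|-1},\qquad (z_1,z_2)\mapsto[z_1^az_2^b]_{(a,b)\in P\cap\Z^2},
\]
and write $U\subset M_P$ for this copy of $\C^2$. Let $\omega$ be the restriction of the Fubini--Study form in which lines have area one. We use the following standard facts \cite{Ful,Del}.
\begin{itemize}
\item[(T1)] $M_P$ is a smooth toric surface with moment polygon $P$. The complement of $U$ is the union of the toric divisors $Z_{i,j}$, one for each normal $(i,j)$ above. Action-angle coordinates identify $(U,\omega)$ symplectically with $\Int X_P$.
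\item[(T2)] The form $dz_1\wedge dz_2=z_1z_2\,\frac{dz_1}{z_1}\wedge\frac{dz_2}{z_2}$ has a pole of order $i+j+1$ along $Z_{i,j}$. A meromorphic germ $(f,g)$ with orders $(-i,-j)$ crosses $Z_{i,j}$ transversely, away from the other toric divisors.
\end{itemize}

A pair $v=(f,g)$ of rational functions, not both constant, defines a holomorphic sphere in $M_P$. Let $\zeta_1,\dots,\zeta_q\in\CP^1$ be the points where $f$ or $g$ has a pole. Let $i_s,j_s\geq0$ be the pole orders of $f,g$ at $\zeta_s$, a regular point having pole order zero. This defines a word $w(v)$, which is mixed exactly when $f$ and $g$ are both nonconstant.

\begin{lemma}\label{lem:area}
We have $\area(v)=\A_P(w(v))$.
\end{lemma}

\begin{proof}
The area is the degree of $v$ in projective space, namely
\[
\sum_{\zeta\in\CP^1}\ \max_{(a,b)\in P\cap\Z^2}\bigl(-\ord_\zeta f^ag^b\bigr).
\]
Suppose the pole orders at $\zeta$ are $(i,j)$. Then $-\ord_\zeta f^ag^b\leq ai+bj$, with equality provided that $a=0$ if $i=0$ and $b=0$ if $j=0$. Since $P$ contains its projections to the axes, the maximum is $\|(i,j)\|^*_P$.
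\end{proof}

\subsection{Reduction to two bounds}\label{ss:reduce}

In the following statements, $P$ is an adapted lattice polygon and $X$ is a nondegenerate four-dimensional Liouville domain.

\begin{prop}\label{prop:lower}
If $(U,\omega)$ symplectically embeds into $X$, then $\gt_k(X)\geq L_k(P)$.
\end{prop}

\begin{prop}\label{prop:upper}
If $X$ symplectically embeds into $(M_P,\omega)$, then $\gt_k(X)\leq L_k(P)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $\Omega$ is a Hausdorff limit of adapted polygons with rational vertices. Indeed, approximate $\widehat\Omega$ by a rational polygon symmetric in both axes, and intersect it with the quadrant. Then take $N\geq k$ large enough to include the existing normals, and create the missing ones by cutting off tiny corners.

Dilating slightly, we obtain such polygons $P_\pm$, arbitrarily close to $\Omega$, with $X_{P_-}\subset\Int X_\Omega$ and $X_\Omega\subset\Int X_{P_+}$. Both $\gt_k$ and $L_k$ scale linearly, so the two propositions apply to $P_\pm$ after clearing denominators. Since nondegeneracy is generic, there is a nondegenerate star-shaped domain between $X_{P_-}$ and $X_\Omega$. On the other hand, by (T1) every domain which embeds into $X_\Omega$ embeds into $M_{P_+}$. Hence
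\[
L_k(P_-)\leq\gt_k(X_\Omega)\leq L_k(P_+).
\]
Now let $P_\pm\to\Omega$.
\end{proof}

\section{Lower bounds from rational functions}\label{sec:lower}

In this section we prove Proposition~\ref{prop:lower}. We treat algebraic curves in \S\ref{ss:alg} and reduce to that case in \S\ref{ss:toalg}. Choose $c_0,\dots,c_k\in\C$ algebraically independent over $\Q$. In $U=\C^2$, put
\[
h(z_1):=\sum_{r=0}^kc_rz_1^r,\qquad D:=\{z_2=h(z_1)\},\qquad p:=(0,c_0).
\]

\subsection{Contact with a very general germ}\label{ss:alg}

Both conditions in Theorem~\ref{thm:main} arise in the proof of the following lemma.

\begin{lemma}\label{lem:alg}
If a pair $v=(f,g)$ of rational functions, not both constant, satisfies $\T{m}$ with $1\leq m\leq k$, then $\area(v)\geq L_m(P)$.
\end{lemma}

\begin{proof}
We may assume that the constraint holds at $z=0$. Thus $f(0)=0$, and $e:=g-h(f)$ has $\ord_0e\geq m$.

If $f$ is constant, then $\deg g\geq\ord_0(g-c_0)\geq m$. Lemma~\ref{lem:area} then gives $\area(v)\geq\|(0,m)\|^*_P\geq L_m(P)$. If $g$ is constant, then $\deg f\geq\ord_0f\geq m$ because $c_1\neq0$, and we conclude in the same way.

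In the remaining case $w(v)$ is mixed. By Lemmas~\ref{lem:words} and~\ref{lem:area}, it suffices to prove $\kappa(w(v))\geq m$. Put $a:=\ord_0f\geq1$, and define the integer $r\in[0,k-1]$ by
\[
ra<m\leq(r+1)a .
\]
We differentiate $v$ with respect to $c_r$. In characteristic zero, derivations extend to every field extension. So $\partial/\partial c_r$ extends from $\Q(c_0,\dots,c_k)$ to a derivation $\delta:\C\to\C$, and then to $\C(z)$ with $\delta z=0$. Consider the meromorphic one-form
\[
\theta:=(\delta g)\,df-(\delta f)\,dg .
\]

\emph{The poles of $\theta$.} For $\zeta\in\C$ put $\delta_\zeta:=\delta+\delta(\zeta)\frac{d}{dz}$, and put $\delta_\infty:=\delta$. The derivation $\delta_\zeta$ preserves the ring of rational functions regular at $\zeta$. It also kills the local coordinate $z-\zeta$ (or $1/z$, if $\zeta=\infty$). Therefore
\begin{equation}\label{eq:ord}
\ord_\zeta(\delta_\zeta F)\geq\ord_\zeta F\qquad\text{for all }F\in\C(z).
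\end{equation}
Replacing $\delta$ by $\delta_\zeta$ does not change $\theta$. Hence $\theta$ has a pole of order at most $i_s+j_s+1$ at $\zeta_s$, and it has no other poles.

\emph{The order of $\theta$ at $0$.} We have $\delta g=\delta e+f^r+h'(f)\,\delta f$ and $dg=de+h'(f)\,df$. Thus
\[
\theta=f^r\,df+(\delta e)\,df-(\delta f)\,de .
\]
The first term has order exactly $ra+a-1$. Since $\delta_0=\delta$, the other two have order at least $m+a-1$ by \eqref{eq:ord}, which is larger. So $\theta\neq0$, and $\ord_0\theta=(r+1)a-1\geq m-1$.

The divisor of $\theta$ has degree $-2$. It follows that $m-1-\sum_s(i_s+j_s+1)\leq-2$, that is, $m\leq\kappa(w(v))$.
\end{proof}

\subsection{From punctured curves to algebraic curves}\label{ss:toalg}

We use Bishop's theorem \cite{Bis} in the following form. If $Z$ is an analytic subset of a compact K\"ahler manifold $M$, and $C$ is a closed analytic curve in $M\setminus Z$ of finite area, then the closure of $C$ in $M$ is an analytic curve.

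\begin{lemma}\label{lem:proper}
Let $S$ be a connected Riemann surface of genus zero, and let $u:S\to U$ be a proper holomorphic curve of finite area. If $u$ satisfies $\T{m}$ with $1\leq m\leq k$, then $\area(u)\geq L_m(P)$.
\end{lemma}

\begin{proof}
By the proper mapping theorem and Bishop's theorem, the closure of $u(S)$ in $M_P$ is an irreducible compact analytic curve. Let $v:\Sigma\to M_P$ be its normalization. The set $\Sigma^\circ:=v^{-1}(U)$ omits only finitely many points of $\Sigma$. We have $u=v\circ\phi$, where $\phi:S\to\Sigma^\circ$ is proper and hence is a branched cover of some finite degree $d$.

The surface $\Sigma$ is a sphere. Otherwise $\Sigma^\circ$ would carry compactly supported closed one-forms $\beta,\beta'$ with $\int\beta\wedge\beta'\neq0$. Their pullbacks to $S$ would have the same properties. This is impossible, since every compact part of $S$ embeds in a sphere.

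Thus $v$ is a pair of rational functions. It satisfies $\T{\lceil m/d\rceil}$, because $\phi$ has local degree at most $d$. Lemmas~\ref{lem:alg} and~\ref{lem:words} now give
\[
\area(u)=d\,\area(v)\geq d\,L_{\lceil m/d\rceil}(P)\geq L_m(P).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
View $U$ as a subset of $\Int X$, with $p$ and $D$ as above, and let $E>\gt_k(X)$. For each $n$, choose $J_n\in\J(X;D)$ equal to the complex structure of $U$ on the relatively compact ball $B_n\subset U$. By Definition~\ref{def:gt}, there is a $J_n$-holomorphic $k$-configuration of energy less than $E$. Restrict each member to the component of the preimage of $B_n$ which contains its constrained point. This gives a $k$-configuration of proper genus zero holomorphic curves in $B_n$, with $\omega$-area less than $E$.

By (C3) and Lemma~\ref{lem:limit}, there is a $k$-configuration of proper genus zero curves in $U$ with area at most $E$. Let $k=m_1+\dots+m_a$ be its partition. Lemmas~\ref{lem:proper} and~\ref{lem:words} give $E\geq\sum_iL_{m_i}(P)\geq L_k(P)$.
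\end{proof}

\section{Upper bounds from immersed spheres}\label{sec:upper}

In this section we prove Proposition~\ref{prop:upper}. We write down immersed spheres in \S\ref{ss:spheres} and study the linearized problem in \S\ref{ss:linear}. In \S\ref{ss:cont} we carry the spheres to an arbitrary almost complex structure.

\subsection{Explicit spheres}\label{ss:spheres}

\begin{lemma}\label{lem:spheres}
Let $w$ be a permissible word whose entries are primitive and satisfy $i_s+j_s\leq k$. Then $M_P$ contains an immersed holomorphic sphere $v$ with area $\A_P(w)$ and first Chern number $c_1(v)=\kappa(w)+1$.
\end{lemma}

\begin{proof}
By symmetry we may assume $j_1>0$. Take $v=(f,g)$ with
\[
f=\beta+\sum_{s=1}^q(z-s)^{-i_s},\qquad g=\beta'+\frac{\gamma}{z-1}+\sum_{s=1}^q(z-s)^{-j_s}.
\]
Choose first $\gamma$ and then $\beta,\beta'$ generically. The orders of $(f,g)$ at $z=s$ are then exactly $(-i_s,-j_s)$. The area is given by Lemma~\ref{lem:area}. By (T2), $v$ is immersed at these $q$ points, and $c_1(v)=\sum_s(i_s+j_s+1)$.

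It remains to check that $v$ is immersed elsewhere. If $f$ is constant, then $w=((0,1))$ and $g$ is a M\"obius transformation. Otherwise $df$ has finitely many zeros in $\CP^1\setminus\{1,\dots,q\}$. The form $d(1/(z-1))$ has no zeros on $\CP^1$, so at each zero of $df$ the form $dg$ vanishes for only one value of $\gamma$. A generic $\gamma$ avoids these values.
\end{proof}

\subsection{Automatic transversality and generic paths}\label{ss:linear}

Let $(M,\omega)$ be a closed symplectic four-manifold. Let $J$ be tame, with $p$, $D$ and $(x,y)$ as in \S\ref{ss:def}. For a $J$-holomorphic sphere $u$, let $\DD_u$ be the linearized Cauchy--Riemann operator on $u^*TM$. We let it act on a Sobolev space of high regularity. Its real index is $2c_1(u)+4$.

Suppose that $u$ satisfies $\T{m}$ at $z=0$, with $m\geq1$. Near $0$, the operator $\DD_u$ is the usual $\dbar$ in the frame $\partial_x,\partial_y$. The constraint consists of $m+1$ complex equations, and the linearization of the constrained problem is
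\[
\DD^m_u\xi:=\bigl(\DD_u\xi,\ \xi_x(0),\ \xi_y(0),\ \partial_z\xi_y(0),\dots,\partial_z^{m-1}\xi_y(0)\bigr).
\]
This operator has real index $2(c_1(u)+1-m)$.

Let $V$ be the bundle which equals $u^*TM$ away from $0$ and has $z\partial_x,\,z^m\partial_y$ as a frame near $0$. It has degree $c_1(u)-1-m$. The operator $\DD_u$ defines a real-linear Cauchy--Riemann operator on $V$. Solutions are holomorphic near $0$, so its kernel is $\ker\DD^m_u$.

The next lemma is the automatic transversality argument of \cite{HLS,IS}, applied to $V$.

\begin{lemma}\label{lem:even}
If $c_1(u)=m+1$, then $\coker\DD^m_u$ has even real dimension. If moreover $u$ is immersed, then $\DD^m_u$ is surjective.
\end{lemma}

\begin{proof}
Let $\Lambda_0$ be the line bundle, of degree one, whose holomorphic sections are the vector fields on $\CP^1$ vanishing at $0$. Write $u=(x(z),y(z))$ near $0$. Then
\[
du(z\partial_z)=x'\cdot(z\partial_x)+z^{1-m}y'\cdot(z^m\partial_y).
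\]
So $du$ defines a bundle map $\Lambda_0\to V$, which has no zeros if $u$ is immersed.

Reparametrization invariance gives $\DD_u\circ du=du\circ\dbar$. As $du$ is complex linear, it is therefore holomorphic for the holomorphic structure on $V$ defined by the complex-linear part of $\DD_u$. Let $b\geq0$ be its number of zeros, with multiplicity. Twisting $\Lambda_0$ by these zeros, we obtain a line subbundle $\Lambda\subset V$ of degree $1+b$. By continuity, $\DD_u$ restricts to $\dbar$ on $\Lambda$.

Hence $\DD_u$ induces a real-linear Cauchy--Riemann operator on $V/\Lambda$. This line bundle has degree $-1-b<0$, so the induced operator is injective by the similarity principle. Thus $\ker\DD^m_u=H^0(\Lambda)$, which has real dimension $4+2b$. The index is $4$, so the cokernel has dimension $2b$.
\end{proof}

We also need the usual generic transversality for simple spheres; compare \cite[\S6]{CM07}.

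\begin{lemma}\label{lem:generic}
Let $J_0,J_1$ be tame structures equal to $J$ near a small closed coordinate ball $B$ about $p$. They are joined by a smooth path of tame structures $J_t$, equal to $J$ on $B$, with the following property. If $0<t<1$ and $u$ is a simple $J_t$-holomorphic sphere satisfying $\T{m}$ at $0$, where $m\geq0$, then
\[
\dim\coker\DD^m_u\leq1\qquad\text{and}\qquad c_1(u)\geq m+1 .
\]
Here $\DD^0_u:=\DD_u$.
\end{lemma}

\begin{proof}
Tame structures are the sections of a bundle with contractible fibers, so some path which is constant on $B$ exists. We perturb it over $(0,1)\times(M\setminus B)$. We claim that $\DD^m_u$ becomes surjective once such variations $Y$ of $J_t$ are allowed.

Consider an element $(\eta,c)$ of the target. By solving $\dbar\xi=\eta$ near $0$, adding a polynomial and cutting off, we reduce to the case where $c=0$ and $\eta$ vanishes near $0$. Then $\eta$ has values in $V$, where we take $V=u^*TM$ if $m=0$. On sections of $V$, the operator
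\[
(\xi,Y)\mapsto\DD_u\xi+\tfrac12\,Y(u)\circ du\circ j
\]
is onto, by the argument of \cite[\S3.2]{McSa}. Indeed, $u$ is not contained in $B$, so it has an injective point mapping outside $B$. An element of the cokernel vanishes near that point, and hence everywhere by unique continuation. Finally, if $(\xi,Y)$ maps to $\eta$, then $\xi$ is a holomorphic section of $V$ near $0$, so it satisfies the linearized constraints. This proves the claim.

By the Sard--Smale theorem, for a generic path the linearization in $(t,u)$ is onto at all such curves. This gives the first inequality. Infinitesimal reparametrizations give $\dim\ker\DD^m_u\geq4$ if $m\geq1$, and $\dim\ker\DD_u\geq6$. So the respective indices are at least $3$ and $5$, which gives the second inequality.
\end{proof}

\subsection{The continuity argument}\label{ss:cont}

\begin{prop}\label{prop:persist}
Let $(M,\omega)$ be a closed connected K\"ahler surface containing an immersed holomorphic sphere $v$ in a class $A$ with $c_1(A)=\ell+1\geq2$. Let $J$ be any compatible almost complex structure which is integrable near a point $p$, and let $D$ be any smooth complex germ through $p$. Then there is an $\ell$-configuration of $J$-holomorphic spheres with area at most $\omega(A)$.
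\end{prop}

\begin{proof}
We first move $v$ so that it satisfies the constraint. Take the $J$-holomorphic chart $(x,y)$ to be unitary at $p$. For the K\"ahler structure $J_M$, choose a holomorphic chart which is centered and unitary at $v(0)$, and in which the germ of $v$ at $0$ lies in the first axis. Hamiltonian diffeomorphisms act transitively on symplectic frames. After pushing $J_M$ and $v$ forward by one, we may assume that the two charts agree to first order at $p$.

Cutting off the transition map at a small scale gives a diffeomorphism $\psi$ of $M$, as $C^1$-close to the identity as we like, which carries the $J_M$-chart to the $J$-chart near $p$. Then $J_0:=\psi_*J_M$ is tame and equals $J$ near $p$. The curve $\psi\circ v$ is an immersed $J_0$-holomorphic sphere in class $A$. Its germ at $0$ lies in $D$, so it satisfies $\T{\ell}$.

Join $J_0$ to $J_1:=J$ as in Lemma~\ref{lem:generic}. Let $I$ be the set of $t\in(0,1)$ for which some simple $J_t$-holomorphic sphere in class $A$ satisfies $\T{\ell}$ at $0$.

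\emph{$I$ is nonempty.} By Lemma~\ref{lem:even} and the implicit function theorem, $\psi\circ v$ deforms, together with its constraint, for small $t$. The deformed spheres are immersed, and hence simple.

\emph{$I$ is open.} For $t\in I$ and a corresponding sphere $u$, the dimension of $\coker\DD^\ell_u$ is at most one by Lemma~\ref{lem:generic} and even by Lemma~\ref{lem:even}. So it is zero, and the implicit function theorem applies again.

\emph{$I$ is closed in $(0,1)$.} Let $t_n\in I$ converge to $t\in(0,1)$. By (C1), a subsequence of the corresponding spheres converges to a nodal sphere in class $A$, with nonconstant components $u_1,\dots,u_a$. By Lemma~\ref{lem:limit}(i), there are integers $m_i\geq0$ with sum $\ell$ such that $u_i$ satisfies $\T{m_i}$. Each $u_i$ covers a simple sphere with some degree $d_i$, and this simple sphere satisfies $\T{\lceil m_i/d_i\rceil}$. Lemma~\ref{lem:generic} gives
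\[
\ell+1=\sum_ic_1(u_i)\geq\sum_id_i\bigl(\lceil m_i/d_i\rceil+1\bigr)\geq\ell+\sum_id_i .
\]
Therefore $a=d_1=1$, and so $t\in I$.

We conclude that $I=(0,1)$. Letting $t\to1$, we obtain the required configuration from (C1) and Lemma~\ref{lem:limit}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $J\in\J(X;D)$, and let $J_n$ be the neck stretching sequence on $M_P$ from (C2). We claim that for each $n$ there is a $k$-configuration of $J_n$-holomorphic spheres with area at most $L_k(P)$. Let $w$ be a minimizer for $L_k(P)$.

If $w$ is mixed, replace each entry $(di,dj)$, with $(i,j)$ primitive, by $d$ copies of $(i,j)$. The new word is mixed, has the same value of $\A_P$, and has $\kappa\geq k$. Lemma~\ref{lem:spheres} and Proposition~\ref{prop:persist} then prove the claim. If $w$ is not mixed, it is $(k,0)$ or $(0,k)$. In that case apply the same two results to $(1,0)$ or $(0,1)$, and take $k$ copies of the resulting $1$-configuration.

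By (C2) and Lemma~\ref{lem:limit}, there is a $k$-configuration of asymptotically cylindrical $J$-holomorphic punctured spheres in $\widehat X$ with energy at most $L_k(P)$. This holds for every $J\in\J(X;D)$, so $\gt_k(X)\leq L_k(P)$.
\end{proof}

\end{document}
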